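# A short proof of Hölder continuity of the integrated density of states for Liouville frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Schlag proved that the integrated density of states of an analytic one-frequency Schrödinger operator is Hölder continuous wherever $L>4\kappa\beta$. Here $L$ is the Lyapunov exponent, $\kappa$ is Avila's acceleration, and $\beta$ is the exponential rate of rational approximation of the frequency. We give a short proof based on the maximum principle, a partial fraction expansion and an inequality for $2\times2$ matrices. It yields every Hölder exponent below $\frac1{2\kappa}(1-\sqrt{4\kappa\beta/L})^2$. A short supplement weakens the hypothesis to $L>2\kappa\beta$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $v:\mathbb T\to\mathbb R$ be analytic, and let $\omega$ be irrational. On $\ell^2(\mathbb Z)$ consider
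$$(H_\theta\psi)_k=\psi_{k+1}+\psi_{k-1}+v(\theta+k\omega)\psi_k .$$
The integrated density of states $N$ is the distribution function of the probability measure
$$\nu(I)=\int_{\mathbb T}\mu_\theta(I)\,d\theta,\qquad \mu_\theta(I)=\langle\delta_0,\mathbf 1_I(H_\theta)\delta_0\rangle .$$

For a real energy $E$, usually omitted from the notation, the transfer matrices are
$$A(\theta)=\begin{pmatrix}E-v(\theta)&-1\\1&0\end{pmatrix},\qquad A_n(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta),$$
with $A_0=\mathrm{Id}$ and $A_{-n}(\theta)=A_n(\theta-n\omega)^{-1}$. We use the Hilbert–Schmidt norm on matrices. It is submultiplicative, and $\|X^{-1}\|=\|X\|\ge1$ when $\det X=1$. For small $|y|$ put
$$L(E,y)=\inf_{n\ge1}\frac1n\int_{\mathbb T}\log\|A_n(x+iy)\|\,dx,\qquad L(E)=L(E,0).$$
By subadditivity the infimum is also the limit. Finally, let
$$\kappa(E)=\lim_{y\downarrow0}\frac{L(E,y)-L(E)}{2\pi y},\qquad \beta=\limsup_{k\to\infty}\frac{-\log\operatorname{dist}(k\omega,\mathbb Z)}{k}.$$

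**Theorem 1.** *If $L(E_0)>4\kappa(E_0)\beta$, then $N$ and $L$ are Hölder continuous in a neighbourhood of $E_0$. If $\kappa(E_0)\neq0$, every exponent*
$$0<\tau<\frac1{2\kappa(E_0)}\left(1-\sqrt{\frac{4\kappa(E_0)\beta}{L(E_0)}}\right)^2\tag{1}$$
*is admissible, on a neighbourhood depending on $\tau$.*

**Theorem 2.** *If $L(E_0)>2\kappa(E_0)\beta$, then $N$ and $L$ are Hölder continuous, with some positive exponent, in a neighbourhood of $E_0$.*

### Previous results

Goldstein and Schlag [GS1] proved Hölder continuity when $L>0$ and $\omega$ is strongly Diophantine. You and Zhang [YZ] allowed weakly Liouville frequencies. Han and Zhang [HZ] reached $L>C_v\beta$ with an implicit constant $C_v$. The best condition I know of for general analytic $v$ is $L>4\kappa\beta$, due to Han and Schlag [HS3]. Their main theorem is the first sentence of Theorem 1. Some such condition is needed, since Hölder continuity can fail for the almost Mathieu operator when $\beta>\frac32L$ [ALSZ].

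For Diophantine frequencies, all exponents below $1/(2\kappa)$ were obtained in [HS1, HS2], building on [GS2]. Ye and You [YY] showed that $1/(2\kappa)$ cannot be exceeded in general.

### What is new

The main contribution is the proof of Theorem 1, which occupies Sections 2 and 3. The proof in [HS3], the only earlier one I know of, has three parts in its arXiv version. Each is replaced by a short argument.

| In [HS3] | Here |
|---|---|
| The Green's function of an annulus, a Riesz mass bound, and Fourier estimates for the potential and harmonic parts | One use of the maximum principle (Lemma 3) |
| A large deviation theorem, proved with Fejér kernels, continued fractions and a seven-term decomposition | One partial fraction expansion (Lemma 4) and Jensen's inequality |
| Passage to complex energies, good and bad sites, Cramer's rule and the resolvent identity | One inequality for $2\times2$ matrices (Lemma 6) |

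The proof of Theorem 1 needs no large deviation theorem, avalanche principle or continued fraction expansion.

To my knowledge, Theorem 2 and the exponent (1) for $\beta>0$ are also new. For $\beta=0$, (1) recovers all exponents below $1/(2\kappa)$. I make no claim that the constant $2$ in Theorem 2 is optimal.

Several ideas are borrowed. Averaging shifts of $\log\|A_n\|$ comes from [BG, GS1], and estimating exponential moments of such averages comes from [GS1]. The interpretation of $2\kappa$ as a Riesz mass is from [HS1]; Lemma 3 is a form of balayage of that mass. The power series in Lemma 4 is that of Hardy and Littlewood [HL]. The partial fraction step is related to Jitomirskaya's use of Lagrange interpolation [J].

### Standard facts and conventions

We use the following three facts.

**(A)** The acceleration is a nonnegative integer. If $L(E_0)>0$ and $\kappa(E_0)=0$, then the cocycle is uniformly hyperbolic, so $E_0$ is outside the spectrum [A, Theorems 5 and 6].

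**(B)** The function $E\mapsto L(E)$ is continuous [BJ]. We use this only to make constants uniform near $E_0$. For Hölder continuity of $N$ at the point $E_0$, one can take $E=E_0$ throughout.

**(C)** Fix $y$ and $\Lambda>L(E_0,y)$. Then $\|A_n(x+iy)\|\le Ce^{\Lambda|n|}$ for all $x\in\mathbb T$, all $n\in\mathbb Z$ and all $E$ near $E_0$ (see [F]).

We recall why (C) holds. At $E_0$, choose $k$ with $\frac1k\int\log\|A_k(x+iy)\|\,dx<\Lambda$. Cut $A_n$ into blocks of length $k$ in the $k$ possible ways and average. This gives, for $z=x+iy$,
$$\log\|A_n(z)\|\le\frac1k\sum_{j=0}^{n-1}\log\|A_k(z+j\omega)\|+O_k(1).$$
By Weyl's theorem, ergodic averages of continuous functions converge uniformly. Hence $\sup_x\|A_{n_0}(x+iy)\|<e^{\Lambda n_0}$ for some $n_0$. This inequality persists for nearby $E$, and submultiplicativity gives (C).

By (A), both theorems are trivial when $\kappa(E_0)=0$. From now on we write
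$$L_0=L(E_0),\qquad \kappa=\kappa(E_0)\ge1 .$$
Either hypothesis then forces $L_0>0$ and $\beta<\infty$. We put $e(x)=e^{2\pi ix}$. Constants $C$, and the meaning of "large" and "near", may depend on $v,\omega,E_0$ and on fixed parameters. They never depend on $E$, $\theta$, $\eta$ or the lengths $m,n,Q$.

## 2. A negative moment of the transfer matrices

For $h>0$ define
$$K(x)=-\sum_{k\ge1}\frac{\tanh(2\pi kh)}{k}\cos(2\pi kx)=\log|1-e(x)|+R(x).$$
The remainder $R(x)=\sum_{k\ge1}k^{-1}(1-\tanh 2\pi kh)\cos2\pi kx$ is continuous and has mean zero.

**Lemma 3.** *Let $u(x,y)$ be smooth and subharmonic near $\mathbb T\times[-h,h]$, and even in $y$. Let $c_0=\int_{\mathbb T}u(x,0)\,dx$. Suppose that $M>0$ and $u(x,h)\le c_0+\pi Mh$ for all $x$. Then there is a probability density $\rho$ on $\mathbb T$ such that*
$$u(\cdot,0)=c_0+M\,K*\rho .$$

*Proof.* The Fourier coefficients $c_k$ of $u(\cdot,0)$ decay rapidly. Therefore
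$$U(x,y)=c_0+\pi My+\sum_{k\ne0}c_k\,\frac{\sinh 2\pi k(h-y)}{\sinh 2\pi kh}\,e(kx)$$
is smooth on $\mathbb T\times[0,h]$ and harmonic inside. We have $U=u$ at $y=0$ and $U\ge u$ at $y=h$. By the maximum principle $U\ge u$ in between. Hence
$$\partial_yU(x,0)\ge\partial_yu(x,0)=0,$$
where the equality holds because $u$ is even in $y$. So $\rho=\partial_yU(\cdot,0)/(\pi M)$ is nonnegative, and
$$\hat\rho(0)=1,\qquad M\hat\rho(k)=-2k\coth(2\pi kh)\,c_k\quad(k\neq0).$$
Since $\hat K(0)=0$ and $\hat K(k)=-\tanh(2\pi kh)/(2k)$, the two sides of the claimed identity have the same Fourier coefficients. ∎

The next lemma is the only place where the arithmetic of $\omega$ enters. Put
$$K_Q(x)=\sum_{j=0}^{Q-1}K(x+j\omega).$$

**Lemma 4.** *If $b>\beta$ and $0<p<1$, then $\int_{\mathbb T}e^{-pK_Q}\,dx\le Ce^{pbQ}$ for all $Q\ge1$.*

*Proof.* Let $\lambda=e(\omega)$ and fix $b'\in(\beta,b)$. Since $|1-\lambda^k|\ge4\operatorname{dist}(k\omega,\mathbb Z)$, the function
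$$F(z)=\exp\sum_{k\ge1}\frac{z^k}{k(1-\lambda^k)}=\sum_{k\ge0}a_kz^k$$
is holomorphic for $|z|<e^{-\beta}$. Thus $|a_k|\le Ce^{b'k}$. Moreover $F(\lambda z)=(1-z)F(z)$, and comparing coefficients gives $a_k=\prod_{j=1}^k(1-\lambda^j)^{-1}$. Expanding in partial fractions, we therefore have
$$\prod_{j=0}^{Q-1}\frac1{1-\lambda^jz}=\sum_{j=0}^{Q-1}\frac{\overline{a_j}\,a_{Q-1-j}}{1-\lambda^jz}.$$
Because $p<1$, the map $t\mapsto t^p$ is subadditive and $|1-e(x)|^{-p}$ is integrable. Hence
$$\int_{\mathbb T}\prod_{j=0}^{Q-1}|1-e(x+j\omega)|^{-p}\,dx\le CQe^{pb'Q}.$$
Finally, $\sum_{j<Q}R(x+j\omega)=o(Q)$ uniformly in $x$, by Weyl's theorem. Since $b'<b$, the lemma follows. ∎

Now set
$$G_{n,Q}(\theta)=\max_{0\le j<Q}\|A_n(\theta+j\omega)\|.$$

**Proposition 5.** *Let $\gamma<L_0-2\kappa\beta$ and $0<\alpha<1/(2\kappa)$. For $E$ near $E_0$, all large $n$ and all $Q\ge1$,*
$$\int_{\mathbb T}\left(\frac{e^{\gamma n}}{G_{n,Q}(\theta)}\right)^{\alpha Q/n}d\theta\le C.\tag{2}$$

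*Proof.* Choose $\sigma>2\kappa$ and $b>\beta$ such that $p:=\alpha\sigma<1$ and $\gamma+\sigma b<L_0$. By the definition of $\kappa$, we can fix a small $h>0$ with $L(E_0,h)<L_0+\pi\sigma h$.

Let $u(x,y)=\log\|A_n(x+iy)\|$. This function is smooth and subharmonic, being the logarithm of the Euclidean norm of a nonvanishing holomorphic map. It is even in $y$ because $v$ and $E$ are real. Its mean $c_0$ on $y=0$ is at least $nL(E)$. By (B) and (C), for $E$ near $E_0$ and large $n$,
$$u(x,h)\le nL(E)+\pi\sigma nh\le c_0+\pi\sigma nh,\qquad c_0\ge(\gamma+\sigma b)n .$$
Apply Lemma 3 with $M=\sigma n$. A maximum is at least the corresponding average, so
$$\log G_{n,Q}\ge(\gamma+\sigma b)n+\frac{\sigma n}{Q}\,K_Q*\rho .$$
The integrand in (2) is therefore at most
$$e^{-pbQ}\exp(-pK_Q*\rho)\le e^{-pbQ}\,\big(e^{-pK_Q}\big)*\rho,$$
by Jensen's inequality. Integrate, and use $\int\rho=1$ and Lemma 4. ∎

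## 3. Proof of Theorem 1

**Lemma 6.** *For $X,Y\in \mathrm{SL}(2,\mathbb R)$ and $w\in\mathbb R^2$,*
$$|w|\,\|XY^{-1}\|\le|Xw|\,\|Y\|+\|X\|\,|Yw| .$$

*Proof.* After scaling $w$ and multiplying $X$ and $Y$ on the right by a rotation, we may assume $w=e_1$. The first and second rows of $Y^{-1}$ have lengths $|Ye_2|$ and $|Ye_1|$ respectively. Writing $XY^{-1}$ as a sum of two column-times-row products gives
$$\|XY^{-1}\|\le|Xe_1||Ye_2|+|Xe_2||Ye_1|.\qquad∎$$

**Lemma 7.** *Let $\Lambda>L_0$, let $E$ be near $E_0$, and let $I=[E-\eta,E+\eta]$ with $\eta>0$. For every $\theta$ there is $w\in\mathbb R^2$ such that*
$$|w|\ge\mu_\theta(I),\qquad |A_k(\theta)w|\le1+C\eta e^{\Lambda|k|}\quad\text{for all }k\in\mathbb Z.$$

*Proof.* The real sequence $\psi=\mathbf 1_I(H_\theta)\delta_0$ satisfies
$$\psi_0=\mu_\theta(I),\qquad\|\psi\|_{\ell^2}\le1,\qquad\|(H_\theta-E)\psi\|_{\ell^2}\le\eta.$$
So the vectors $w_k=(\psi_k,\psi_{k-1})^T$ satisfy $|w_k|\le1$ and $|w_{k+1}-A(\theta+k\omega)w_k|\le\eta$. Telescoping, forwards or backwards, and using (C), we get
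$$|w_k-A_k(\theta)w_0|\le C\eta\sum_{j=0}^{|k|}e^{\Lambda j}\le C\eta e^{\Lambda|k|}.$$
Take $w=w_0$. ∎

**Proof of Theorem 1.** Given $\tau$ as in (1), write $\tau=\alpha(1-t)^2$ with
$$0<\alpha<\frac1{2\kappa},\qquad \sqrt{4\kappa\beta/L_0}<t<1 .$$
Since $L_0t^2/2>2\kappa\beta$, we can fix $\Lambda>L_0$ such that
$$\gamma:=\Lambda(1-t^2/2)<L_0-2\kappa\beta .$$
For $E$ near $E_0$ and a large integer $m$, put
$$\eta=e^{-\Lambda m},\qquad I=[E-\eta,E+\eta],\qquad n=\lceil 2m/t\rceil,\qquad Q=n-2m .$$
Then $s:=\alpha Q/n$ satisfies $\alpha(1-t)\le s\le1$.

Fix $\theta$ and take $w$ from Lemma 7. For $|k|\ge m$ we have $\eta e^{\Lambda|k|}\ge1$, so
$$|A_k(\theta)w|\le C\eta e^{\Lambda|k|},\qquad\|A_k(\theta)\|\le Ce^{\Lambda|k|}.$$
Let $m\le j\le n-m$. Applying Lemma 6 to $A_n(\theta-j\omega)=A_{n-j}(\theta)A_{-j}(\theta)^{-1}$ gives
$$\mu_\theta(I)\,\|A_n(\theta-j\omega)\|\le C\eta e^{\Lambda n}\le C\eta^{1-t}e^{\gamma n}.$$
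The last step uses $(\Lambda-\gamma)n=\Lambda t^2n/2=\Lambda tm+O(1)$. Taking the maximum over $j$, we obtain
$$\mu_\theta(I)\le C\eta^{1-t}\,\frac{e^{\gamma n}}{G_{n,Q}(\theta-(n-m)\omega)} .$$
Since $\mu_\theta(I)\le1$ and $s\le1$, Proposition 5 now gives
$$\nu(I)\le\int_{\mathbb T}\mu_\theta(I)^s\,d\theta\le C\eta^{(1-t)s}\le C\eta^{\tau}.$$
The numbers $e^{-\Lambda m}$ form a geometric sequence and $\nu$ is a probability measure. By monotonicity,
$$\nu([E-\eta,E+\eta])\le C\eta^\tau\qquad\text{for all }\eta>0\text{ and all }E\text{ near }E_0.\tag{3}$$
This is the assertion for $N$.

The passage to $L$ is standard. By the Thouless formula, $L$ is the restriction to $\mathbb R$ of $\Phi(z)=\int\log|z-x|\,d\nu(x)$. Decomposing dyadically in $|x-E|/\eta$, and using (3) and $0<\tau<1$, we get
$$0\le\Phi(E+i\eta)-\Phi(E)=\frac12\int\log\Big(1+\frac{\eta^2}{(x-E)^2}\Big)d\nu(x)\le C\eta^\tau$$
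and
$$|\partial_E\Phi(E+i\eta)|\le\int\frac{d\nu(x)}{|E+i\eta-x|}\le C\eta^{\tau-1}.$$
Taking $\eta=|E-E'|$ gives $|L(E)-L(E')|\le C|E-E'|^\tau$ for $E,E'$ near $E_0$. ∎

## 4. Supplement: proof of Theorem 2

This section is not needed for Theorem 1. The gain comes from choosing the endpoints of the transfer matrix according to the size of the solution $A_k(\theta)w$.

Fix $0<\gamma<L_0-2\kappa\beta$, $0<\alpha<1/(2\kappa)$ and $\Lambda>L_0$. Fix $D\ge2$ such that $\|A(\theta)\|\le D$ for all $\theta\in\mathbb T$ and all $E$ near $E_0$.

**Step 1: the transfer matrix is rarely small.** Let
$$B_n=\{\theta:\|A_n(\theta)\|\le e^{\gamma n/3}\}.$$
For $j\ge0$, the identity $A_n(\theta+j\omega)=A_j(\theta+n\omega)A_n(\theta)A_j(\theta)^{-1}$ gives $\|A_n(\theta+j\omega)\|\le D^{2j}\|A_n(\theta)\|$. Define $\varepsilon>0$ by $D^{2\varepsilon}=e^{\gamma/3}$ and take $Q=\lceil\varepsilon n\rceil$. On $B_n$ we have $G_{n,Q}\le e^{2\gamma n/3}$, so the integrand in (2) is at least $e^{\alpha\gamma Q/3}$ there. Hence, for large $n$,
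$$\operatorname{mes}B_n\le Ce^{-cn},\qquad c=\alpha\gamma\varepsilon/3.\tag{4}$$

**Step 2: spectral mass forces a small transfer matrix.** Fix an integer $T\ge1$ with $e^{\gamma T/3}\ge D^5$. For large $m$ put
$$\ell=Tm,\qquad\eta=e^{-\Lambda\ell},\qquad I=[E-\eta,E+\eta].$$
Suppose that $\mu_\theta(I)\ge D^{-m}$. Take $w$ from Lemma 7, write $A_j$ for $A_j(\theta)$, and let $r_j=|A_jw|/|w|$. Then
$$r_0=1,\qquad D^{-1}\le r_{j+1}/r_j\le D,\qquad r_j\le CD^m\ \text{ for }|j|\le\ell .$$
For integers $i,k$ define
$$d(i,k)=d(k,i)=\frac{\|A_kA_i^{-1}\|}{r_ir_k}.$$
Apply Lemma 6 to $X=A_kA_j^{-1}$, $Y=A_iA_j^{-1}$ and the vector $A_jw/|w|$, and divide by $r_ir_jr_k$. The result is the triangle inequality
$$d(i,k)\le d(i,j)+d(j,k).$$

Let $[i,k]\subset[-\ell,\ell]$ be the largest integer interval containing $0$ on which $r_j\ge D^{-m}$. It contains $[-m,m]$, so $n:=k-i\ge2m$. By the triangle inequality,
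$$\|A_n(\theta+i\omega)\|=r_ir_k\,d(i,k)\le r_ir_k\sum_{j=i}^{k-1}d(j,j+1)\le nD^{2m+1}r_ir_k .$$
There are two cases.

- If $-\ell<i$ and $k<\ell$, then maximality gives $r_i,r_k\le D^{1-m}$. The norm is at most $D^3n$.
- Otherwise $n\ge\ell=Tm$. The norm is at most $CnD^{4m}\le Cne^{4\gamma n/15}$.

For large $m$, both bounds are below $e^{\gamma n/3}$. Thus $\theta+i\omega\in B_n$.

**Step 3: conclusion.** There are at most $\ell^2$ possible pairs $(i,k)$. By (4), the set where $\mu_\theta(I)\ge D^{-m}$ has measure at most $C\ell^2e^{-2cm}$. Since $\mu_\theta(I)\le1$,
$$\nu(I)\le D^{-m}+CT^2m^2e^{-2cm}.$$
As $\eta=e^{-\Lambda Tm}$, this gives (3) for some $\tau\in(0,1)$. Hölder continuity of $N$ and $L$ follows as in Section 3. ∎
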